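\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[explicit]{titlesec}
\usepackage[colorlinks=true]{hyperref}

\titleformat{\section}{\centering\Large\bfseries}{\thesection\ --}{0.7em}{#1}
\titleformat{\subsection}{\centering\large\bfseries}{\thesubsection\ --}{0.4em}{#1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Lper}{\Lambda^*_{\mathrm{per}}}
\newcommand{\Lneu}{\Lambda^*_{\mathrm{Neu}}}
\newcommand{\Eneu}{E_{\mathrm{Neu}}}
\newcommand{\Edir}{E_{\mathrm{Dir}}}

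\title{A Short Proof of the Second Order Energy Formula\\
for the Two-Dimensional Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the expansion
\[
e^{\mathrm{2D}}(\rho)=4\pi\rho^2Y\Big(1-Y|\log Y|
+\Big(2\Gamma+\frac12+\log\pi\Big)Y\Big)+\cO\big(\rho^2Y^{2+1/40}\big),
\qquad Y=|\log(\rho a^2)|^{-1},
\]
for the ground state energy density of a dilute Bose gas in the plane. The
expansion was first proved by Fournais, Girardot, Junge, Morin and Olivieri.
We cover the same potentials, hard cores included, with the same uniformity.
The lower bound uses neither Bose--Einstein condensation nor second
quantization. We freeze all particles but one and bound the resulting one-body
operator by completing a square. When these bounds are summed over the
particles, the dependence on the configuration cancels.
\end{abstract}

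\tableofcontents

\section{Introduction}

At low density, the first terms in the ground state energy of a Bose gas depend
on the interaction only through its scattering length. In two dimensions this
was proved, up to and including the analogue of the Lee--Huang--Yang term, by
Fournais, Girardot, Junge, Morin and Olivieri \cite{FGJMO}. The purpose of this
paper is to prove their theorem by a much shorter argument.

Let $v:\R^2\to[0,+\infty]$ be measurable and radial, with scattering length
$0<a<\infty$ (see Section~\ref{sec:two}). On $L^2(\Omega^N)$, where $\Omega$ is
a square of side $L$, consider
\[
H(N,L)=\sum_{i=1}^N-\Delta_i+\sum_{i<j}v(x_i-x_j).
\]
The energy density is the thermodynamic limit
\begin{equation}\label{eq:def_e}
e^{\mathrm{2D}}(\rho)=\lim_{\substack{L\to\infty\\ N/L^2\to\rho}}
L^{-2}\inf_{\Psi\in C_0^\infty(\Omega^N)}
\frac{\langle\Psi,H(N,L)\Psi\rangle}{\|\Psi\|^2}.
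\end{equation}
The existence of the limit is classical, and the infimum does not change if
$\Psi$ is required to be symmetric \cite{Ruelle,LSSY}.

\begin{theorem}[Main result]\label{thm:main}
Given $C_0,\eta_0>0$, there is a constant $C=C(C_0,\eta_0)$ with the following
property. Let $v:\R^2\to[0,+\infty]$ be measurable and radial, with scattering
length $a$, and suppose that
\begin{equation}\label{eq:decay}
v(x)\le\frac{C_0}{|x|^2}\Big(\frac a{|x|}\Big)^{\eta_0}
\qquad\text{for }|x|\ge C_0a .
\end{equation}
If $\rho a^2<C^{-1}$, then
\begin{equation}\label{eq:main}
\Big|e^{\mathrm{2D}}(\rho)-4\pi\rho^2\delta
\Big(1+\Big(2\Gamma+\frac12+\log\pi\Big)\delta\Big)\Big|
\le C\rho^2\delta^{2+1/40},
\end{equation}
where $\Gamma$ is the Euler--Mascheroni constant and
\[
\delta=\big|\log\big(\rho a^2|\log(\rho a^2)|^{-1}\big)\big|^{-1}.
\]
\end{theorem}

This is \cite[Theorem~1.1]{FGJMO}, where $\delta$ is called $\delta_0$, with
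the value $1/40$ for the exponent left unspecified there. Since
$\delta=Y/(1+Y|\log Y|)$, it implies the formula in the abstract. Hard discs
satisfy \eqref{eq:decay} and need no separate treatment. The two halves of
\eqref{eq:main} are stated as Theorems~\ref{thm:upper} and~\ref{thm:lower} in
Section~\ref{sec:outline}, where we also outline their proofs.

The leading term $4\pi\rho^2Y$ was found by Schick \cite{Schick} and proved by
Lieb and Yngvason \cite{LY2}. Corrections were predicted in \cite{HFM,CS,MC}.
Rigorous second order results were obtained for quasi-free states in
\cite{FNRS} and in the Gross--Pitaevskii regime in \cite{CCS}. To our
knowledge, \cite{FGJMO} contains the only previous proof of the full theorem.
Its authors have also given a simpler account of the lower bound in a periodic
box \cite{FGJMO2}, and Haberberger and Junge \cite{HJ} have extended the upper
bound to positive temperature.

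In three dimensions the corresponding formula goes back to \cite{Bog,LHY}. Its
leading term was proved in \cite{Dyson,LY}. The second term was proved as an
upper bound in \cite{YY,BCS}, recently also for hard spheres \cite{BBCOS}, and
as a lower bound in \cite{FS,FS2}. A shorter lower bound based on Neumann
boxes, for decreasing potentials of compact support, is given in \cite{FJGMOT}.

The second order lower bounds in \cite{FS,FS2,FGJMO,FGJMO2,FJGMOT} follow a
common plan. One establishes condensation in a box, controls the number of
excitations, extracts and diagonalizes a quadratic Hamiltonian, and estimates
the terms that are cubic in the excitations. In \cite{FGJMO} this is combined
with two sliding localizations and an approximation of $v$ by integrable
potentials. None of these steps occurs below. Apart from Neumann bracketing,
our lower bound consists of three one-body inequalities and a pointwise
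estimate of their sum. Our upper bound keeps the plan of \cite{FGJMO} and
shortens its execution. No result of \cite{FGJMO} is assumed.

\medskip\noindent\textbf{Notation.}
The letter $C$ and the symbol $\cO$ stand for constants depending only on
$C_0$ and $\eta_0$, and $\delta$ is always assumed small in terms of these. We
put $\lambda=|\log\delta|$, and write $A\ll B$ if $A\le C\delta^cB$ for some
numerical $c>0$. Wave functions are real, $\|\cdot\|$ is the $L^2$ norm, $B_s$
is the disc of radius $s$ about the origin, and $\Lambda=(0,1)^2$.

\section{Outline of the proof}\label{sec:outline}

\subsection{Upper bound}

\begin{theorem}\label{thm:upper}
Under the assumptions of Theorem~\ref{thm:main},
\[
e^{\mathrm{2D}}(\rho)\le4\pi\rho^2\delta
\Big(1+\Big(2\Gamma+\frac12+\log\pi\Big)\delta\Big)
+C\rho^2\delta^3|\log\delta|^2 .
\]
\end{theorem}

Following \cite{FGJMO}, we use a short-range correlation factor to replace $v$
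by a weak potential carried by a circle, and treat that potential with a
quasi-free state, as was done for soft potentials in \cite{ESY}. There are two
simplifications. In Section~\ref{sec:circle} we choose the quasi-free state so
that its energy is bounded mode by mode in one line, with no second scattering
problem. In Section~\ref{sec:general} we replace the Jastrow product
$\prod f_{ij}$ by $\big(1-\sum(1-f_{ij})\big)_+$, which produces no three-body
terms.

\subsection{Lower bound}

\begin{theorem}\label{thm:lower}
Under the assumptions of Theorem~\ref{thm:main},
\[
e^{\mathrm{2D}}(\rho)\ge4\pi\rho^2\delta
\Big(1+\Big(2\Gamma+\frac12+\log\pi\Big)\delta\Big)-C\rho^2\delta^{2+1/40}.
\]
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together give
Theorem~\ref{thm:main}. (The one-sided statements of \cite{FGJMO} contain two
refinements that are not part of the main theorem and that we do not pursue:
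one logarithm fewer in the upper bound, and a weaker decay condition in the
lower bound.) The lower bound is proved as follows.

\begin{enumerate}
\item In Section~\ref{sec:box} we reduce to $n$ particles in a Neumann box
somewhat larger than the healing length $(\rho\delta)^{-1/2}$. We take its side
as the unit of length.

\item We write the Hamiltonian as $\sum_ih_i$, with
$h_i=-\Delta_i+\frac12\sum_{j\ne i}v(x_i-x_j)$, and view $h_i$ as an operator
in $x_i$ alone. Each frozen particle acts like a scatterer of strength
$g\approx4\pi\delta$ (Section~\ref{sec:remove}).

\item We add and subtract a positive definite pair potential
$m(x,y)=\sum_{p\ne0}m_pu_p(x)u_p(y)$, where the $u_p$ are the Neumann
eigenfunctions. Second order perturbation theory suggests
\[
h_i-\sum_{j\ne i}m(x_i,x_j)\gtrsim
gn-\sum_{p\ne0}\frac{(g-m_p)^2}{p^2}\Big(\sum_{j\ne i}u_p(x_j)\Big)^2 ,
\]
with a cutoff at large $p$. A precise version is proved in
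Section~\ref{sec:sharp}.

\item Now choose $m_p$ so that $m_p=n(g-m_p)^2/p^2$, and sum over $i$. The pair
terms cancel. The diagonal terms remain and give $gn^2-n\sum_pm_p$, which is
Bogoliubov's energy (Lemma~\ref{lem:sums}).

\item Step 3 requires the frozen particles to be spread roughly evenly. If they
are not, a crude bound (Section~\ref{sec:rough}) already gives more energy than
we need. The two cases are joined in Section~\ref{sec:sum}.
\end{enumerate}

Freezing all particles but one is Dyson's idea \cite{Dyson}, and step 1 is
taken from Lieb and Yngvason \cite{LY,LY2}. A version of Dyson's lemma that
keeps part of the kinetic energy appears in \cite{LSS}. The one-body problem is
of ``crushed ice'' type \cite{RT}. Pointwise bounds on a local energy go back
to Barta \cite{Barta}, and the use of positive definiteness to reduce a pair
sum to its diagonal goes back to Onsager \cite{Onsager}. The quadratic equation
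in step 4 is Bogoliubov's \cite{Bog}, and it also underlies Lieb's simplified
approach \cite{Lieb}. What appears to be new is that steps 3--5 make Dyson's
decomposition accurate to second order.

\section{The two-body problem}\label{sec:two}

\subsection{Units and the coupling constant}

A change of the unit of length leaves $\rho a^2$, $e^{\mathrm{2D}}(\rho)/\rho^2$
and condition \eqref{eq:decay} invariant. We may therefore give $\rho$ any
value without changing $\delta$. We take
\begin{equation}\label{eq:units}
\rho=\delta^{-5}\ \text{ for the upper bound},\qquad
\rho=\delta^{-21/20}\ \text{ for the lower bound},
\end{equation}
and in both cases we put
\[
R=\delta^{10}.
\]
In these units $a^2=e^{-1/Y}/\rho\le e^{-1/(2\delta)}$, so $a/R$ is smaller
than any power of $\delta$.

Let $a_s$ be the scattering length of $v_s=v\one_{B_s}$. For $s>a_s$ it is
characterized by
\begin{equation}\label{eq:scatt}
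\frac{2\pi}{\log(s/a_s)}=g_s:=\min\Big\{\int_{B_s}|\nabla\psi|^2+\tfrac12v\psi^2
\ :\ \psi\in H^1(B_s),\ \psi=1\text{ on }\partial B_s\Big\}.
\end{equation}
The minimizer is radial and non-decreasing, with values in $[0,1]$; see
\cite[Appendix~C]{LSSY}. The numbers $a_s$ increase with $s$, and by definition
$a=\lim_{s\to\infty}a_s$. We write $g=g_R$, and denote by $f$ the minimizer for
$s=R$, extended by $1$ outside $B_R$.

\begin{lemma}\label{lem:g}
We have $g=4\pi\delta\big(1-\delta\log(\rho\delta R^2)+\cO(\delta^2\lambda^2)\big)$.
\end{lemma}

\begin{proof}
Since $a_R\le a$, we have $g\le2\pi/\log(R/a)$. For the reverse inequality we
use the same trial function as \cite[Lemma~3.4]{FGJMO}. For $s>R$, take the
function equal to $\log(R/a)f$ in $B_R$ and to $\log(|x|/a)$ in
$B_s\setminus B_R$. By \eqref{eq:scatt},
\[
g_s\log^2\frac sa\le g\log^2\frac Ra+2\pi\log\frac sR
+\frac12\int_{|x|>R}v(x)\log^2\frac{|x|}a\dd x .
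\]
The left side is at least $2\pi\log(s/a)-2\pi\log(a/a_s)$. By
\eqref{eq:decay}, the integral is at most $C(a/R)^{\eta_0}\log^2(R/a)$. Letting
$s\to\infty$ gives $g\ge2\pi/\log(R/a)-C(a/R)^{\eta_0}$. Finally,
\[
2\log\frac Ra=\frac1\delta+\log(\rho YR^2)
=\frac1\delta+\log(\rho\delta R^2)+\cO(\delta\lambda),
\]
and $\log(\rho\delta R^2)=\cO(\lambda)$.
\end{proof}

\subsection{Averages over circles}

Let $\sigma_y(\psi)$ be the mean of $\psi$ over the circle of radius $R$ about
$y$. We write $\sigma=\sigma_0$, and use the same letter for the uniform
probability measure on $\partial B_R$. The following variant of Dyson's lemma
serves both bounds.

\begin{lemma}\label{lem:dyson}
For every $\psi\in H^1(B_R)$ there is $\widetilde\psi\in H^1(B_R)$, with the
same boundary values, such that
\begin{equation}\label{eq:dyson}
\int_{B_R}|\nabla\psi|^2+\tfrac12v\psi^2\ge
\int_{B_R}|\nabla\widetilde\psi|^2+g\,\sigma(\psi)^2,
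\qquad\|\psi-\widetilde\psi\|\le R\|\nabla\psi\|.
\end{equation}
Moreover, if $\int_{B_R}v\psi^2<\infty$, then
\begin{equation}\label{eq:EL}
\int_{B_R}\nabla f\cdot\nabla\psi+\tfrac12vf\psi=g\,\sigma(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi_0$ be the average of $\psi$ over rotations, and put
$\widetilde\psi=\psi-\psi_0+\sigma(\psi)$. Then
$\|\nabla\psi\|^2=\|\nabla\widetilde\psi\|^2+\|\nabla\psi_0\|^2$, and
$\int v\psi^2\ge\int v\psi_0^2$ because $v$ is radial. Since $\psi_0$ equals
$\sigma(\psi)$ on $\partial B_R$, the first inequality follows from
\eqref{eq:scatt}. The second is the Poincar\'e inequality for
$\psi_0-\sigma(\psi)\in H^1_0(B_R)$.

In particular, the quadratic form
$\int_{B_R}(|\nabla\psi|^2+\frac12v\psi^2)-g\sigma(\psi)^2$ is non-negative. It
vanishes at $f$, so its bilinear form vanishes at $(f,\psi)$. This is
\eqref{eq:EL}.
\end{proof}

The mean of a plane wave over a circle is
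\begin{equation}\label{eq:mean}
\sigma_y(e^{ip\cdot x})=J_p\,e^{ip\cdot y},\qquad J_p:=J_0(R|p|),
\end{equation}
where $J_0$ is the Bessel function. We recall that $J_0(0)=1$, and that
$|J_0(s)|$ and $|J_0'(s)|$ are at most $\min(1,Cs^{-1/2})$. Let $\Lambda^*$ be
either of the sets
\[
\Lper=2\pi\Z^2\setminus\{0\},\qquad\Lneu=\pi\mathbb N_0^2\setminus\{0\}.
\]
Then, splitting the sum below at $|p|=1/b$,
\begin{equation}\label{eq:J}
0\le1-J_p\le R|p|,\qquad
\sum_{p\in\Lambda^*}\frac{|J_0(b|p|)|}{p^2}\le C|\log b|
\quad\text{for }0<b\le\tfrac12 .
\end{equation}

\subsection{The Bogoliubov sum}

For $\kappa>0$ define the decreasing function
\[
t(k)=\kappa+\tfrac12k^2-\sqrt{\tfrac14k^4+\kappa k^2},\qquad k>0,
\]
and write $t_p=t(|p|)$. It is the smaller root of $(\kappa-t)^2=k^2t$. The
other root is $\kappa^2/t$ and lies between $k^2+\kappa$ and $k^2+2\kappa$.
Hence
\begin{equation}\label{eq:t}
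\kappa-t_p=|p|\sqrt{t_p},\qquad
\frac{\kappa^2}{p^2+2\kappa}\le t_p\le\frac{\kappa^2}{p^2+\kappa}.
\end{equation}
Both bounds will lead to the sum in the next proposition. Put
\[
\cE(x)=4\pi\delta x^2\Big(1+\Big(2\Gamma+\frac12+\log\pi+\log\frac x\rho\Big)\delta\Big),
\]
so that $\cE(\rho)$ is the main term in \eqref{eq:main}.

\begin{proposition}\label{prop:sum}
Let $\rho$ be as in \eqref{eq:units}, let $\rho/4\le x\le4\rho$, and let
$\kappa=gx$. For both choices of $\Lambda^*$,
\[
gx^2-\sum_{p\in\Lambda^*}J_p^2t_p
=\cE(x)+\cO\big(\rho^2\delta^3\lambda^2+(\rho\delta)^{3/2}\big).
\]
\end{proposition}

The proof is a calculation, given in Appendix~\ref{app:sum}.

\section{Upper bound for the circle potential}\label{sec:circle}

In this section and the next, $\rho=\delta^{-5}$. Let
$D=(-\delta^2,1+\delta^2)^2$ and $\widetilde\rho=(1+7\delta^2)\rho$. For
$\Phi\in H_0^1(D^n)$ define
\[
Q_n(\Phi)=\int|\nabla\Phi|^2+g\sum_{i\ne j}\int\sigma(x_i-x_j)\,\Phi^2 ,
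\]
where the last integrals are traces on $\{|x_i-x_j|=R\}$.

\begin{proposition}\label{prop:soft}
There are $\Phi_n\in H^1_0(D^n)$, $n\ge0$, with $\sum_n\|\Phi_n\|^2=1$ and
$\sum_nn\|\Phi_n\|^2=\widetilde\rho$, such that
\begin{gather}
\sum_nQ_n(\Phi_n)\le\cE(\rho)+C\rho^2\delta^3\lambda^2,\label{eq:soft1}\\
\sum_nn^2\|\Phi_n\|^2\le C\rho^2,\qquad
\sum_n\sum_{i\ne j}\int_{|x_i-x_j|<R}\Phi_n^2\le C\rho^2R^2.\label{eq:soft2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{A periodic state.} Let $\kappa=g\widetilde\rho$. For $p\in\Lper$ put
\[
c_p=\frac{t_p}\kappa\in(0,1),\qquad\theta_p=J_pc_p,\qquad
\gamma_p=\frac{\theta_p^2}{1-\theta_p^2},\qquad
\alpha_p=-\frac{\theta_p}{1-\theta_p^2}.
\]
By \eqref{eq:t}, $c_p/(1-c_p)=\sqrt{t_p}/|p|\le\kappa/p^2$. Hence
$\gamma_p\le|\alpha_p|\le\kappa|J_p|/p^2$. By \eqref{eq:J}, the functions
$\gamma(x)=\sum_p\gamma_pe^{ip\cdot x}$ and
$\alpha(x)=\sum_p\alpha_pe^{ip\cdot x}$ are continuous and bounded by
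$C\kappa\lambda\ll\rho$. In particular $\rho_0:=\widetilde\rho-\gamma(0)>0$.

In the bosonic Fock space over the unit torus, let $(\Phi_n^{\mathrm{per}})_n$
be the unit vector obtained by normalizing
\[
\exp\Big(\sqrt{\rho_0}\,a_0^\dagger
-\frac12\sum_{p\in\Lper}\theta_p\,a_p^\dagger a_{-p}^\dagger\Big)|0\rangle .
\]
This is the usual Bogoliubov state. Its components are real, it is coherent in
the zero mode, and $\langle a_p^\dagger a_p\rangle=\gamma_p$,
$\langle a_pa_{-p}\rangle=\alpha_p$ for $p\neq0$. Its density is the constant
$\widetilde\rho$. By Wick's rule its pair density is $\rho_2(x-y)$, where
\begin{equation}\label{eq:rho2}
\rho_2=\widetilde\rho^{\,2}+2\rho_0(\gamma+\alpha)+\gamma^2+\alpha^2
=\widetilde\rho^{\,2}+2\widetilde\rho\,(\gamma+\alpha)+\cO(\kappa^2\lambda^2).
\end{equation}
Since $p^2c_p=\kappa(1-c_p)^2$ and $0<1-c_p\le1-\theta_p$, we have
\[
p^2\gamma_p+2\kappa J_p(\gamma_p+\alpha_p)
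=J_p^2t_p\Big(\frac{(1-c_p)^2}{1-\theta_p^2}-\frac2{1+\theta_p}\Big)
\le-J_p^2t_p .
\]
Together with \eqref{eq:mean}, \eqref{eq:rho2} and Proposition~\ref{prop:sum},
this gives
\begin{equation}\label{eq:perenergy}
\sum_pp^2\gamma_p+g\,\sigma(\rho_2)
\le g\widetilde\rho^{\,2}-\sum_pJ_p^2t_p+Cg\kappa^2\lambda^2
\le\cE(\rho)+C\rho^2\delta^3\lambda^2 .
\end{equation}
Here we used $\cE(\widetilde\rho)=\cE(\rho)+\cO(\rho^2\delta^3)$ and
$(\rho\delta)^{3/2}=\rho^2\delta^4$.

\emph{Dirichlet conditions.} We use a standard cutoff \cite{Robinson,BCS}.
Choose a real $\chi\in C_0^\infty(D)$ with
$\sum_{k\in\Z^2}\chi(x+k)^2=1$ and $\int|\nabla\chi|^2\le C\delta^{-2}$, and
put $\Phi_n=\chi^{\otimes n}\Phi_n^{\mathrm{per}}$. Then $\Phi_n$ has the norm
that $\Phi_n^{\mathrm{per}}$ has on the torus, and the new pair density is
$\chi(x)^2\chi(y)^2\rho_2(x-y)$. Since $\chi^2\le1$, $\int\chi^2=1$ and
$0\le\rho_2\le C\rho^2$, we obtain \eqref{eq:soft2}, and the interaction energy
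is at most $g\sigma(\rho_2)$.\footnote{The interaction energy is given by the
pair density for almost every radius of the circle. Each trace is continuous in
the radius, and $\rho_2$ is continuous, so Fatou's lemma gives the bound at
radius $R$.}
In the kinetic energy the cross terms vanish, because
$\sum_k(\chi\nabla\chi)(x+k)=0$. It therefore equals
$\sum_pp^2\gamma_p+\widetilde\rho\int|\nabla\chi|^2$. Since
$\rho\delta^{-2}=\rho^2\delta^3$, \eqref{eq:soft1} follows from
\eqref{eq:perenergy}.
\end{proof}

\section{Upper bound for general potentials}\label{sec:general}

\subsection{An additive correlation factor}

Let $\Edir(n)$ be the ground state energy of $n$ particles in $D$ with
potential $v_R$, defined as an infimum over $C_0^\infty(D^n)$. Write
$f_{ij}=f(x_i-x_j)$, and define
\[
F=\Big(1-\sum_{i<j}(1-f_{ij})\Big)_+ .
\]
Then $0\le F\le f_{ij}\le1$ for every pair. Also, $F=1$ unless some pair is at
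distance less than $R$.

\begin{lemma}\label{lem:F}
For all $\Phi\in H^1_0(D^n)$ we have $\Edir(n)\|F\Phi\|^2\le Q_n(\Phi)$, with
the convention $\infty\cdot0=0$.
\end{lemma}

\begin{proof}
Both $\|F\Phi\|$ and $Q_n(\Phi)$ are continuous on $H^1_0$, so we may assume
$\Phi\in C_0^\infty(D^n)$. Put $G=F\Phi^2$. Then
\[
|\nabla(F\Phi)|^2=F^2|\nabla\Phi|^2+\nabla F\cdot\nabla G .
\]
On $\{F>0\}$ we have $\nabla_iF=\sum_{j\ne i}\nabla_if_{ij}$, and on $\{F=0\}$
we have $\nabla G=0$ almost everywhere. Moreover $F^2\Phi^2\le f_{ij}G$. The
energy of $F\Phi$ is therefore at most
\[
\int|\nabla\Phi|^2+\sum_{i\ne j}\int
\Big(\nabla_if_{ij}\cdot\nabla_iG+\tfrac12v_R(x_i-x_j)f_{ij}G\Big).
\]
Since $0\le G\le\|\Phi\|_\infty^2f_{ij}$, we can apply \eqref{eq:EL} in the
variable $x_i$. The $(i,j)$ term equals $g\int\sigma(x_i-x_j)G$, and
$G\le\Phi^2$. Thus the energy of $F\Phi$ is at most $Q_n(\Phi)$.

Finally, $F\Phi$ is an admissible trial function even when $v$ is singular. It
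is the limit in the energy norm of $(F-s)_+\Phi$ as $s\downarrow0$. The latter
function is bounded and vanishes unless all $f_{ij}>s$. Its mollifications at
small scales vanish unless all $f_{ij}\ge s/2$, and $v_R$ is integrable on
$\{f\ge s/2\}$. So they converge to it in the energy norm, by dominated
convergence.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:upper}}

Take $\Phi_n$ from Proposition~\ref{prop:soft} and put $P_n=\|F\Phi_n\|^2$, so
that $\sum_nP_n\le1$. By \eqref{eq:soft2},
$\sum_n(\|\Phi_n\|^2-P_n)\le C\rho^2R^2$. The Cauchy--Schwarz inequality and
\eqref{eq:soft2} then give
\begin{equation}\label{eq:enough}
\sum_nnP_n\ge\widetilde\rho-C\rho^2R>\rho\ell^2,\qquad\ell:=1+3\delta^2 .
\end{equation}

Divide a square of side $K\ell$ into $K^2$ squares of side $\ell$, and centre a
copy of $D$ in each. For every $n\ge1$, fill $\lfloor P_nK^2\rfloor$ of these
copies with $n$ particles, in a smooth normalized state of energy at most
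$\Edir(n)+1$. Leave the other copies empty, and take the product state. By
\eqref{eq:enough}, it has more than $\rho K^2\ell^2$ particles when $K$ is
large. This is sufficient, since for $v\ge0$ the ground state energy increases
with the number of particles.

The copies are at distance at least $\delta^2>R$ from each other, so $v_R$ does
not couple them. Label them by $k\in\Z^2$, and let $n_k$ be their particle
numbers. By \eqref{eq:decay}, the contribution of $v-v_R$ is at most
\[
\frac{C}{R^2}\Big(\frac aR\Big)^{\eta_0}
\sum_{k,k'}\frac{n_kn_{k'}}{(1+|k-k'|)^{2+\eta_0}}
\le\frac{C}{R^2}\Big(\frac aR\Big)^{\eta_0}\sum_kn_k^2
\le\frac{C\rho^2}{R^2}\Big(\frac aR\Big)^{\eta_0}K^2\le K^2 .
\]
Letting $K\to\infty$ and using Lemma~\ref{lem:F}, we find
\[
e^{\mathrm{2D}}(\rho)\le\sum_nP_n\Edir(n)+2\le\sum_nQ_n(\Phi_n)+2 .
\]
The theorem follows from \eqref{eq:soft1}, since $\rho^2\delta^3\ge1$.\qed

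\section{Reduction to a unit box for the lower bound}\label{sec:box}

From now on $\rho=\delta^{-21/20}$, and sums over $p$ run over $\Lneu$. Let
$\Eneu(n)$ be the infimum of
\begin{equation}\label{eq:energy}
\sum_{i=1}^n\int_{\Lambda^n}
\Big(|\nabla_i\Psi|^2+\frac12\sum_{j\ne i}v(x_i-x_j)\Psi^2\Big)
\end{equation}
over all normalized $\Psi\in H^1(\Lambda^n)$.

\begin{theorem}\label{thm:box}
Let $\rho/4\le n\le4\rho$ and $\kappa=gn$. Then
\[
\Eneu(n)\ge gn^2-\sum_pJ_p^2t_p-C\kappa^{3/2}.
\]
\end{theorem}

This is proved in Sections~\ref{sec:one} and~\ref{sec:sum}. We first deduce the
lower bound from it.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mu=\cE'(\rho)=8\pi\rho\delta(1+\cO(\delta))$. We claim that, for all
$n\ge0$,
\begin{equation}\label{eq:tangent}
\Eneu(n)-\mu n\ge\cE(\rho)-\mu\rho-C\rho^2\delta^{2+1/40}.
\end{equation}
For $\rho/4\le n\le4\rho$ this follows from Theorem~\ref{thm:box} and
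Proposition~\ref{prop:sum}, because $\cE$ is convex on this interval and
$(\rho\delta)^{3/2}=\rho^2\delta^{2+1/40}$. For $n<\rho/4$ it follows from
$\Eneu(n)\ge0$, because $\cE(\rho)\le\frac34\mu\rho$. For $n>4\rho$, put
$n_1=\lceil3\rho\rceil$. Theorem~\ref{thm:box} and Proposition~\ref{prop:sum}
give $\Eneu(n_1)\ge35\pi\rho^2\delta\ge\mu n_1$. Since $v\ge0$, we have
$\Eneu(n)\ge\Eneu(n_1)+\Eneu(n-n_1)$, and \eqref{eq:tangent} follows by
induction on $n$.

Now let $L$ be an integer and divide $\Omega$ into unit squares. Dropping the
interaction between different squares, we bound $H(N,L)$ from below by the
minimum of $\sum_k\Eneu(n_k)$ over all occupation numbers with $\sum_kn_k=N$.
By \eqref{eq:tangent}, this is at least
\[
L^2\big(\cE(\rho)-C\rho^2\delta^{2+1/40}\big)+\mu(N-\rho L^2).
\]
Divide by $L^2$ and take the limit in \eqref{eq:def_e}.
\end{proof}

\section{One-body lower bounds}\label{sec:one}

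Fix $n$ and $\kappa=gn$ as in Theorem~\ref{thm:box}, so that $\kappa$ is of
order $\delta^{-1/20}$. We use the parameters
\begin{equation}\label{eq:param}
\eps=\delta^{1/30},\qquad r=\lceil\delta^{-1/4}\rceil^{-1},\qquad
\tau_0=\delta^{1/5},\qquad\beta=\tau_0^2/8 .
\end{equation}
The relations between them are listed in Appendix~\ref{app:param}. Let $u_p$,
$p\in\Lneu$, be the normalized non-constant Neumann eigenfunctions of
$\Lambda$. They are products of cosines, so $|u_p|\le2$ and
$|\nabla u_p|\le2|p|$. By \eqref{eq:mean}, $\sigma_y(u_p)=J_pu_p(y)$.

Partition $\Lambda$ into square \emph{cells} of side $r$. For a finite
configuration $Z$ of points in $\Lambda$, define its normalized density and its
deficit by
\[
\nu_Z(x)=\frac{\#\{y\in Z:\ y\text{ lies in the cell of }x\}}{nr^2},
\qquad\tau(Z)=\|(1-\nu_Z)_+\|.
\]
We call $Z$ \emph{regular} if the discs $y+B_R$, $y\in Z$, are disjoint and
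each lies in a single cell. For regular $Z$ put
\[
q_Z(\psi)=\|\nabla\psi\|^2+g\sum_{y\in Z}\sigma_y(\psi)^2,
\qquad\psi\in H^1(\Lambda).
\]
For a bounded function $U$, we write $q_Z\ge U$ if
$q_Z(\psi)\ge\int_\Lambda U\psi^2$ for all $\psi\in H^1(\Lambda)$.

\subsection{Removing the potential}\label{sec:remove}

\begin{lemma}\label{lem:remove}
If $Z$ is regular and $q_Z\ge U$, then for all $\psi\in H^1(\Lambda)$,
\[
\int_\Lambda\Big(|\nabla\psi|^2+\frac12\sum_{y\in Z}v(x-y)\psi^2\Big)\dd x
\ge\int_\Lambda U\psi^2-2R\|U\|_\infty\|\psi\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
Modify $\psi$ in each disc $y+B_R$ as in Lemma~\ref{lem:dyson}. This gives
$\widetilde\psi\in H^1(\Lambda)$ with the same circle averages and with
$\|\psi-\widetilde\psi\|\le R\|\nabla\psi\|$. By \eqref{eq:dyson}, the left
side is at least $q_Z(\widetilde\psi)\ge\int U\widetilde\psi^2$. Finally,
$\int|\widetilde\psi^2-\psi^2|\le2R\|\nabla\psi\|\|\psi\|+R^2\|\nabla\psi\|^2
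\le2R\|\psi\|_{H^1}^2$.
\end{proof}

\subsection{A rough bound}\label{sec:rough}

Define
\[
W_Z=\frac{\kappa\,\nu_Z}{1+\beta\nu_Z}.
\]

\begin{lemma}\label{lem:rough}
If $Z$ is regular, then for all $\psi\in H^1(\Lambda)$,
\[
\eps\|\nabla\psi\|^2+g\sum_{y\in Z}\sigma_y(\psi)^2\ge\int_\Lambda W_Z\psi^2 .
\]
In particular, $q_Z\ge W_Z$.
\end{lemma}

\begin{proof}
Let $Q$ be a cell containing $k\ge1$ points of $Z$, and let $y$ be the one with
the smallest $|\sigma_y(\psi)|$. Let $\psi_Q$ be the mean of $\psi$ on $Q$.
Rescale $Q$ to $\Lambda$ and expand in the $u_p$. The Cauchy--Schwarz
inequality and \eqref{eq:J}, with $b=R/r$, give
\[
|\sigma_y(\psi)-\psi_Q|^2\le
\sum_p\frac{4J_0(b|p|)^2}{p^2}\int_Q|\nabla\psi|^2
\le C\lambda\int_Q|\nabla\psi|^2 .
\]
With the Poincar\'e inequality, this yields
$r^{-1}\|\psi\|_{L^2(Q)}\le|\sigma_y(\psi)|+C\sqrt\lambda\,\|\nabla\psi\|_{L^2(Q)}$.
By Cauchy--Schwarz again,
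\[
\int_Q\psi^2\le\Big(\frac{r^2}{gk}+\frac{C\lambda r^2}\eps\Big)
\Big(gk\,\sigma_y(\psi)^2+\eps\int_Q|\nabla\psi|^2\Big).
\]
On $Q$ we have $gk/r^2=\kappa\nu_Z$. Since $\lambda r^2/\eps\ll\beta/\kappa$,
the first factor is at most $1/W_Z$. Now sum over the cells.
\end{proof}

\subsection{A sharp bound}\label{sec:sharp}

Define a positive definite kernel $m$, with trace $M$, by
\[
m_p=\frac{1+4\eps}n\,J_p^2t_p,\qquad
m(x,y)=\sum_pm_pu_p(x)u_p(y),\qquad M=\sum_pm_p .
\]
By \eqref{eq:J} and \eqref{eq:t},
\begin{equation}\label{eq:M}
|m(x,y)|\le4M,\qquad M\le C\kappa^2\lambda/n=Cg\kappa\lambda .
\end{equation}
The coefficients are chosen so that
\begin{equation}\label{eq:key}
\frac{(gJ_p-m_p)^2}{(1-3\eps)p^2}\le\frac{m_p}n .
\end{equation}
To check this, write $gJ_p-m_p=J_pb_p/n$. By \eqref{eq:t},
\[
b_p=\kappa-(1+4\eps)J_pt_p=|p|\sqrt{t_p}-4\eps t_p+(1+4\eps)(1-J_p)t_p .
\]
We have $t_p\le\kappa$, $\eps\sqrt\kappa\ll1\le|p|$ and $0\le1-J_p\le R|p|$.
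Hence $0\le b_p\le(1+2R\sqrt\kappa)|p|\sqrt{t_p}$. This gives \eqref{eq:key},
because $(1+2R\sqrt\kappa)^2\le(1-3\eps)(1+4\eps)$.

For a configuration $Z$ of $n-1$ points, put
\begin{equation}\label{eq:U}
U_Z(x)=\kappa-2g-M+m(x,x)+\sum_{y\in Z}m(x,y)-\frac1n\sum_{y,y'\in Z}m(y,y').
\end{equation}
The last sum includes the terms $y=y'$. By \eqref{eq:M},
$\|U_Z\|_\infty\le C\kappa^2\lambda$.

\begin{lemma}\label{lem:sharp}
Let $Z$ be a regular configuration of $n-1$ points with $\tau(Z)\le\tau_0$.
Then $q_Z\ge U_Z$.
\end{lemma}

\begin{proof}
Put $S_p=\sum_{y\in Z}u_p(y)$, and define
\[
V(x)=\sum_{y\in Z}m(x,y)=\sum_pm_pS_pu_p(x),\qquad d(x)=m(x,x)-M .
\]
Both functions have mean zero. Write $\psi=\bar\psi+\phi$, where $\bar\psi$ is
constant and $\phi=\sum_p\phi_pu_p$. Then
\begin{align}
q_Z(\psi)-\int(V+d)\psi^2
={}&(\kappa-g)\bar\psi^2+\|\nabla\phi\|^2
+2\bar\psi\sum_p(gJ_p-m_p)S_p\phi_p-2\bar\psi\int d\,\phi\notag\\
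&+\Big[g\sum_{y\in Z}\sigma_y(\phi)^2-\int(V+d)\phi^2\Big].\label{eq:expand}
\end{align}

\emph{The bracket.} Since $\int\nu_Z\le1$, we have
$\int|\nu_Z-1|\le2\int(1-\nu_Z)_+\le2\tau_0$. Replacing each $u_p(y)$ by the
mean of $u_p$ over the cell of $y$, we obtain
\[
|S_p|\le n\Big|\int(\nu_Z-1)u_p\Big|+Cnr|p|\le Cn\tau_0|p| .
\]
Also $|S_p|\le2n$ and $nm_p\le2\kappa^2/p^2$. Therefore
\[
\|V\|^2\le C\kappa^4\sum_p\frac{\min(1,\tau_0^2p^2)}{|p|^4}
\le C\kappa^4\tau_0^2\lambda .
\]
Moreover $|d|\le4M$ and $\kappa-W_Z\le\kappa(1-\nu_Z)_++\kappa\beta$. It
follows that
\[
\|V\|+\|d\|+\|(\kappa-W_Z)_+\|\le C\kappa^2\tau_0\lambda\ll\eps .
\]
Apply Lemma~\ref{lem:rough} to $\phi$, and use the Sobolev inequality
$\|\phi^2\|\le C\|\nabla\phi\|^2$ for functions of mean zero. The bracket in
\eqref{eq:expand} is then at least
\[
\int(W_Z-V-d)\phi^2-\eps\|\nabla\phi\|^2
\ge\kappa\|\phi\|^2-2\eps\|\nabla\phi\|^2 .
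\]

\emph{The linear terms.} Since $M^2/\eps\ll g$, the Poincar\'e inequality gives
\[
\Big|2\bar\psi\int d\,\phi\Big|\le\eps\|\nabla\phi\|^2+g\bar\psi^2 .
\]
The kinetic energy that remains is $(1-3\eps)\sum_pp^2\phi_p^2$. Completing the
square and using \eqref{eq:key},
\[
(1-3\eps)p^2\phi_p^2+2\bar\psi(gJ_p-m_p)S_p\phi_p
\ge-\frac{m_pS_p^2}n\,\bar\psi^2 .
\]
Since $\|\psi\|^2=\bar\psi^2+\|\phi\|^2$, we conclude that
\[
q_Z(\psi)-\int(V+d)\psi^2\ge
\Big(\kappa-2g-\frac1n\sum_pm_pS_p^2\Big)\|\psi\|^2 .
\]
This is the claim, because $\sum_pm_pS_p^2=\sum_{y,y'\in Z}m(y,y')$.
\end{proof}

\section{Summation over the particles}\label{sec:sum}

For $X=(x_1,\dots,x_n)\in\Lambda^n$, let $X_i$ be the configuration obtained by
removing $x_i$.

\subsection{A pointwise bound}

\begin{lemma}\label{lem:sums}
For every $X\in\Lambda^n$,
\begin{align}
\sum_{i=1}^nU_{X_i}(x_i)&\ge gn^2-nM-3\kappa,\label{eq:sumU}\\
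\sum_{i=1}^nW_{X_i}(x_i)&\ge gn^2\Big(1+\tau(X)^2-\beta-\frac1{nr^2}\Big).
\label{eq:sumW}
\end{align}
\end{lemma}

\begin{proof}
Let $\Sigma=\sum_{j,k}m(x_j,x_k)\ge0$ and $\Sigma_0=\sum_jm(x_j,x_j)\le4nM$.
Then
\[
\sum_i\Big(m(x_i,x_i)+\sum_{j\ne i}m(x_i,x_j)\Big)=\Sigma,\qquad
\sum_i\sum_{j,k\ne i}m(x_j,x_k)=(n-2)\Sigma+\Sigma_0 .
\]
Inserting this in \eqref{eq:U} gives the identity
\[
\sum_iU_{X_i}(x_i)=gn^2-2\kappa-nM+\frac{2\Sigma-\Sigma_0}n .
\]
Since $4M\le\kappa$, this proves \eqref{eq:sumU}.

Now write $\nu=\nu_X$. We have $\nu_{X_i}(x_i)=\nu(x_i)-1/(nr^2)$, and the
function $s\mapsto s/(1+\beta s)$ is $1$-Lipschitz on $[0,\infty)$. Hence
\[
\sum_iW_{X_i}(x_i)\ge n\kappa
\Big(\int_\Lambda\frac{\nu^2}{1+\beta\nu}-\frac1{nr^2}\Big).
\]
With $h=\min(\nu,1)$,
\[
\frac{\nu^2}{1+\beta\nu}\ge2\nu h-(1+\beta\nu)h^2
\ge2\nu-1+(1-\nu)_+^2-\beta\nu .
\]
Since $\int\nu=1$, integration gives \eqref{eq:sumW}.
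\end{proof}

We want to use \eqref{eq:sumU} when $\tau(X)$ is small and \eqref{eq:sumW}
otherwise. The choice made for particle $i$ may depend on $X_i$ but not on
$x_i$. We therefore interpolate with a weight that hardly changes when one
point is removed:
\[
w(Z)=\min\big\{1,\,e^{(\tau(Z)-\tau_0)/r}\big\},\qquad
\cU_Z=w(Z)\,W_Z+(1-w(Z))\,U_Z .
\]
Note that $w(Z)=1$ when $\tau(Z)\ge\tau_0$, and that $0\le W_Z\le\kappa/\beta$.
By Lemmas~\ref{lem:rough} and~\ref{lem:sharp}, every configuration $Z$ of $n-1$
points satisfies
\begin{equation}\label{eq:cU}
\|\cU_Z\|_\infty\le\delta^{-1},\qquad\text{and}\qquad
q_Z\ge\cU_Z\quad\text{if $Z$ is regular}.
\end{equation}

\begin{proposition}\label{prop:pointwise}
For every $X\in\Lambda^n$ we have
$\sum_i\cU_{X_i}(x_i)\ge gn^2-nM-4\kappa$.
\end{proposition}

\begin{proof}
Write $w=w(X)$. Since $\nu_{X_i}\le\nu_X$ and $\|\nu_X-\nu_{X_i}\|=1/(nr)$, we
have $0\le\tau(X_i)-\tau(X)\le1/(nr)$. As $nr^2\ge1$, this implies
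\[
0\le w(X_i)-w\le\frac{2w}{nr^2}.
\]
Using $W_Z\ge0$ and $|U_Z|\le C\kappa^2\lambda$, we obtain
\[
\sum_i\cU_{X_i}(x_i)\ge(1-w)\sum_iU_{X_i}(x_i)
+w\Big(\sum_iW_{X_i}(x_i)-\frac{C\kappa^2\lambda}{r^2}\Big).
\]
Now $\kappa^2=g\cdot gn^2$ and $1/(nr^2)\le g\lambda/r^2\ll\beta$. By
\eqref{eq:sumW}, the last parenthesis is at least $gn^2(1+\tau(X)^2-2\beta)$.
With \eqref{eq:sumU} and $2\beta=\tau_0^2/4$, this gives
\[
\sum_i\cU_{X_i}(x_i)\ge gn^2-nM-3\kappa
+w\,gn^2\Big(\tau(X)^2-\frac{\tau_0^2}4\Big).
\]
If $\tau(X)\ge\tau_0/2$, the last term is non-negative. Otherwise
$w\le e^{-\tau_0/(2r)}\le\exp(-\frac12\delta^{-1/20})$, and the last term is at
least $-1\ge-\kappa$.
\end{proof}

\subsection{Conclusion: proof of Theorem~\ref{thm:box}}

Let $\Psi\in H^1(\Lambda^n)$ be normalized, and let $E$ be its energy
\eqref{eq:energy}. We may assume $E\le gn^2$. Then
$\sum_i(\|\Psi\|^2+\|\nabla_i\Psi\|^2)\le2gn^2$.

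Let $\mathcal S\subset\Lambda^n$ be the set of configurations that are not
regular. If $X\in\mathcal S$, then some $x_i$ lies within distance $2R$ of
$X_i$ or within distance $R$ of the boundary of a cell. For fixed $X_i$, this
confines $x_i$ to a set $A$ of area at most $C(nR^2+R/r)\le CR/r$. The Sobolev
inequality gives $\int_A\psi^2\le C|A|^{1/2}\|\psi\|_{H^1}^2$, and therefore
\[
\int_{\mathcal S}\Psi^2\le C(R/r)^{1/2}gn^2 .
\]

Consider the $i$-th term of \eqref{eq:energy} with $X_i$ fixed. If $X_i$ is
regular, apply Lemma~\ref{lem:remove} in the variable $x_i$, with
$U=\cU_{X_i}$, as permitted by \eqref{eq:cU}. If $X_i$ is not regular, then
$X\in\mathcal S$, and we bound the term from below by
$0\ge\int(\cU_{X_i}(x_i)-\delta^{-1})\Psi^2\dd x_i$. Integrating over $X_i$ and
summing over $i$,
\[
E\ge\int_{\Lambda^n}\sum_i\cU_{X_i}(x_i)\,\Psi^2
-\frac n\delta\int_{\mathcal S}\Psi^2-\frac{4R}\delta\,gn^2 .
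\]
The last two terms are together at most $Cn^3(R/r)^{1/2}\ll1$ in size. By
Proposition~\ref{prop:pointwise}, $E\ge gn^2-nM-5\kappa$. Finally,
\[
nM\le\sum_pJ_p^2t_p+C\eps\kappa^2\lambda,
\]
and $\eps\kappa^2\lambda\ll\kappa^{3/2}$. This proves Theorem~\ref{thm:box}.\qed

\appendix

\section{Evaluation of the Bogoliubov sum}\label{app:sum}

\begin{proof}[Proof of Proposition~\ref{prop:sum}]
Let $h(k)=J_0(Rk)^2t(k)$. For both choices of $\Lambda^*$, the number of points
with $|p|\le k$ is $k^2/(4\pi)+\cO(k)$, uniformly in $k>0$. Integration by
parts gives
\[
\Big|\sum_{p\in\Lambda^*}h(|p|)-\frac1{2\pi}\int_0^\infty h(k)\,k\dd k\Big|
\le C\int_0^\infty k|h'(k)|\dd k\le C\int_0^\infty t(k)\dd k\le C\kappa^{3/2}.
\]
Here we used $s|J_0(s)J_0'(s)|\le C$, the identity $\int k|t'|=\int t$, and
\eqref{eq:t}.

To compute the integral, we compare $t$ with $t^0(k)=\kappa^2/(k^2+\kappa)$. A
classical formula \cite[6.535]{GR}, together with the expansions at the origin
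of the modified Bessel functions $I_0$ and $K_0$, gives
\[
\int_0^\infty J_0(Rk)^2t^0(k)\,k\dd k
=\kappa^2I_0(R\sqrt\kappa)K_0(R\sqrt\kappa)
=\kappa^2\Big(\log\frac2{R\sqrt\kappa}-\Gamma+\cO(R\sqrt\kappa)\Big).
\]
By \eqref{eq:t}, $|t-t^0|\le\kappa^3/(k^2+\kappa)^2$. Since
$0\le1-J_0(Rk)^2\le2Rk$, we may drop the factor $J_0(Rk)^2$ from the integral
of $t-t^0$ at a cost $\cO(R\kappa^{5/2})$. The substitution
$k^2=(\kappa-t)^2/t$ yields, as $s\to\infty$,
\[
\int_0^st(k)\,k\dd k=\frac12\int_{t(s)}^\kappa\Big(\frac{\kappa^2}t-t\Big)\dd t
=\frac{\kappa^2}2\log\frac{s^2}\kappa-\frac{\kappa^2}4+o(1).
\]
Hence $\int_0^\infty(t-t^0)\,k\dd k=-\kappa^2/4$. Since $R\kappa\le1$, we have
shown that
\[
\sum_{p\in\Lambda^*}J_p^2t_p
=-\frac{\kappa^2}{4\pi}\Big(\log\frac{\kappa R^2}4+2\Gamma+\frac12\Big)
+\cO(\kappa^{3/2}).
\]
Now insert $\kappa=gx$ and use Lemma~\ref{lem:g}. Up to an error
$\cO(\rho^2\delta^3\lambda^2+(\rho\delta)^{3/2})$, the quantity
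$gx^2-\sum_pJ_p^2t_p$ equals
\[
4\pi\delta x^2\big(1-\delta\log(\rho\delta R^2)\big)
+4\pi\delta^2x^2\Big(\log(\pi x\delta R^2)+2\Gamma+\frac12\Big)=\cE(x).
\qedhere
\]
\end{proof}

\section{The parameters of the lower bound}\label{app:param}

In Sections~\ref{sec:one} and~\ref{sec:sum}, the numbers $g$, $n$ and $\kappa$
are of order $\delta$, $\delta^{-21/20}$ and $\delta^{-1/20}$, and
$R=\delta^{10}$. The other parameters are given by \eqref{eq:param}. Each ratio
below is of order $\delta^c$ with $c>0$, so it stays small after multiplication
by any fixed power of $\lambda$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccl}
ratio & $c$ & used in\\ \hline
$\kappa r^2/(\eps\beta)$ & $1/60$ & Lemma~\ref{lem:rough}\\
$\eps\sqrt\kappa$ & $1/120$ & \eqref{eq:key} and Theorem~\ref{thm:box}\\
$\kappa^2\tau_0/\eps$ & $1/15$ & Lemma~\ref{lem:sharp}, the bracket\\
$g\kappa^2/\eps$ & $13/15$ & Lemma~\ref{lem:sharp}, the linear terms\\
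$r/\tau_0$ & $1/20$ & Lemma~\ref{lem:sharp} and Proposition~\ref{prop:pointwise}\\
$g/(r^2\beta)$ & $1/10$ & Proposition~\ref{prop:pointwise}\\
$n^3(R/r)^{1/2}$ & $69/40$ & Theorem~\ref{thm:box}
\end{tabular}
\end{center}

We have not tried to optimize the resulting exponent $1/40$.

\end{document}
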